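\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, left=2cm, right=2cm, top=2.5cm, bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnt}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\SLR}{SL(2,\mathbb{R})}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}

\begin{document}

\title{Disjoint saddle connections and triangulations of flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count families of $k\geq 2$ pairwise disjoint saddle connections of length at most $R$, and in particular triangulations. On every translation surface their number is $R^{\max(2,\min(k,\kappa))}$ up to a power of $\log R$, where $\kappa$ is the maximal number of disjoint cylinders. Almost every surface $\omega$ of the principal stratum has asymptotically $c(\omega)R^{3g-3}$ triangulations. On almost every surface of any component of a stratum, the number of disjoint pairs is asymptotic to $cR^2(\log R)^m$. The integer $m$ is the maximal length of a chain of subsurfaces bounded by homologous saddle connections. It lies between $2$ and $d-2$, where $d$ is the dimension of the stratum, and it equals $d-2$ exactly for the hyperelliptic components.
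\end{abstract}

\noindent\textbf{\textit{2020 Mathematics Subject Classification:}} 32G15, 30F30 (Primary); 37D40 (Secondary)

\section{Introduction}

Let $\omega$ be a translation surface of area one, with underlying Riemann surface $X$ of genus $g\geq 2$, and let $\Sigma$ be the set of its $n$ zeros. A saddle connection is a straight segment with endpoints in $\Sigma$ and no zero in its interior. We use the same letter for a saddle connection, for its class in $H_1(X,\Sigma;\mathbb{Z})$ and for its holonomy in $\mathbb{C}$, the last two being defined up to sign. Thus $|\gamma|$ is the length of $\gamma$, and $|\gamma\wedge\delta|$ is the \emph{virtual area} of the pair $\gamma,\delta$. Cylinders are always maximal and open.

Two saddle connections are \emph{disjoint} if their interiors are. A maximal family of pairwise disjoint saddle connections is a \emph{triangulation}. With $d=2g+n-1=\dim H_1(X,\Sigma)$, it has $E=3d-3$ edges and $F=2d-2$ triangles. For $2\leq k\leq E$ we study
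$$
D_k(\omega,R)=\#\{\text{sets of $k$ pairwise disjoint saddle connections of length at most $R$}\}.
$$
So $D_2$ counts disjoint pairs and $D_E$ counts triangulations.

Throughout, $\HH$ is a connected component of a stratum of area one surfaces \cite{KZ}, and $\mu$ is its Masur--Veech probability measure.

\subsection{History and prior results}

Let $N(\omega,R)$ be the number of saddle connections of length at most $R$. Masur \cite{Ma88,Ma90} proved that for every $\omega$ and all large $R$,
\begin{equation}\label{masur}
c_1(\omega)R^2\leq N(\omega,R)\leq c_2(\omega)R^2 .
\end{equation}
Building on Veech \cite{Ve}, Eskin and Masur \cite{EM} showed that $N(\omega,R)/R^2$ converges almost surely, and Nevo, R\"uhr and Weiss \cite{NRW} obtained an error term.

Pairs were counted by Athreya, Fairchild and Masur \cite{AFM} for the Masur--Veech measure. Bonnafoux gave their theorem the following form.

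\begin{thm}[\cite{AFM,Bo}]\label{prior}
Fix $A>0$ and an ergodic $\SLR$-invariant probability measure. There are $c\geq0$ and $\epsilon>0$ such that, on almost every surface, the number of pairs of holonomy vectors of saddle connections of length at most $R$ and virtual area at most $A$ is $cR^2+O_\omega(R^{2-\epsilon})$.
\end{thm}

On a torus with one marked point, two saddle connections are disjoint exactly when their virtual area is $1$. In higher genus the holonomy vectors no longer tell whether two saddle connections cross, and disjoint ones can have arbitrarily large virtual area. Disjoint families are the simplices of the saddle connection complex \cite{DRT}, and triangulations are the vertices of the flip graph \cite{Ta}. We know of no earlier determination of their growth in genus at least two.

The closest work is that of Aulicino, Masur, Pan and Su \cite{AMPS}. In a hyperelliptic component they fix one saddle connection, invariant under the involution, and count those of length at most $R$ which are disjoint from it. They prove an upper bound of order $R(\log R)^{d-2}$ on every surface and a matching lower bound on almost every surface. Asymptotics for the slit torus are studied by Aulicino and Masur \cite{AM}.

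\subsection{Families of disjoint saddle connections}

Let $\kappa(\omega)$ be the maximal number of pairwise disjoint cylinders on $\omega$. They need not be parallel. Our first result extends \eqref{masur} to simplices of every dimension.

\begin{thm}\label{thmA}
Let $\omega$ be any translation surface, let $2\leq k\leq E$ and put $a=\max(2,\min(k,\kappa(\omega)))$. There is $C_\omega>0$ such that for all large $R$,
$$
C_\omega^{-1}R^{a}\leq D_k(\omega,R)\leq C_\omega R^{a}(\log R)^{5d}.
$$
\end{thm}

Almost surely $\kappa(\omega)=g+n-1$ (Proposition \ref{kappa}), so a typical surface has $R^{g+n-1+o(1)}$ triangulations with edges of length at most $R$. In the principal stratum there is an exact asymptotic.

\begin{thm}\label{thmB}
Suppose that $\omega$ has simple zeros and that $\kappa(\omega)=3g-3$, as is the case almost everywhere in the principal stratum. Then
$$
\lim_{R\to\infty}\frac{D_E(\omega,R)}{R^{3g-3}}=2^{3g-3}\sum_{P}\frac{\tau(P)}{\ell_1(P)\cdots\ell_{3g-3}(P)}<\infty .
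$$
The sum is over the systems $P$ of $3g-3$ disjoint cylinders, and the $\ell_i(P)$ are their circumferences. The integer $\tau(P)\geq1$ is the number of triangulations containing the boundaries of the cylinders, up to Dehn twists in the cylinders.
\end{thm}

\subsection{Disjoint pairs on typical surfaces}

The logarithms in Theorem \ref{thmA} cannot be removed in general. For pairs we find their exact power. It is governed by homologous saddle connections, whose configurations were described by Eskin, Masur and Zorich \cite{EMZ}.

\begin{dfnt}
A \emph{subsurface} is a union of closed triangles of some triangulation. A \emph{lobe} is a subsurface $U\neq\emptyset,X$ whose boundary saddle connections all have the same class $\pm v_U$ in $H_1(X,\Sigma;\mathbb{Z})$. A \emph{chain} of length $r$ is a sequence of lobes $U_1\subset\dots\subset U_r$ with $v_{U_i}\wedge v_{U_{i+1}}\neq0$ for all $i<r$. We write $m(\HH)$ for the maximal length of a chain on a surface of $\HH$.
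\end{dfnt}

The closure $U^c$ of the complement of a lobe is a lobe with the same boundary.

\begin{thm}\label{thmC}
Let $m=m(\HH)$. There is $c(\HH)>0$ such that for $\mu$-almost every $\omega\in\HH$,
$$
D_2(\omega,R)=c(\HH)\,R^2(\log R)^m+O_\omega\!\left(R^2(\log R)^{m-1}(\log\log R)^{5d}\right).
$$
Moreover $2\leq m\leq d-2$, and $m=d-2$ if and only if $\HH$ is a hyperelliptic component.
\end{thm}

In contrast with Theorem \ref{prior}, the growth is never quadratic. It is $R^2(\log R)^2$ in $\HH(2)$ and $R^2(\log R)^3$ in $\HH(1,1)$.

\begin{rmq}
We prove Theorem \ref{thmC} only for the Masur--Veech measure, and we have no closed formula for $m$ on the non-hyperelliptic components. The exponent $5d$ is not optimized.
\end{rmq}

\subsection{Siegel--Veech transforms and circle averages}

Besides \eqref{masur}, the proof of Theorem \ref{thmC} uses two results from the literature. The first is due to Athreya, Cheung and Masur \cite{ACM}, and was extended to all affine measures in \cite{Bo}.

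\begin{thm}\label{L2}
For every $r>0$, the function $N(\cdot,r)$ belongs to $L^2(\HH,\mu)$.
\end{thm}

Multiplicities do not matter here: exactly $d-1$ rays leave $\Sigma$ in each direction, so at most $d-1$ saddle connections are parallel to a given one. A disc of radius $r\geq1$ is covered by $O(r^2)$ images of the unit disc under $\SLR$, and therefore
\begin{equation}\label{L2r}
\|N(\cdot,r)\|_2=O(r^2).
\end{equation}

Let $g_s=\operatorname{diag}(e^s,e^{-s})$, let $r_\theta$ be the rotation by $\theta$, and put $A_sh(\omega)=\frac1{2\pi}\int_0^{2\pi}h(g_sr_\theta\omega)\,d\theta$. The second result is a consequence of the spectral gap \cite{AGY}.

\begin{thm}[{\cite[Section 3]{NRW}}]\label{gap}
There are $C,\lambda>0$ such that, if $h\in L^2(\HH,\mu)$ has a derivative $\partial_\theta h$ in $L^2$ along the rotations, then for $s>1$
$$
\Big\|A_sh-\int h\,d\mu\Big\|_2\leq Ce^{-\lambda s}\big(\|h\|_2+\|\partial_\theta h\|_2\big).
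$$
\end{thm}

\subsection{Outline of the proofs}

We complete a disjoint family to a triangulation with short edges and sort the edges by length. When there is a large jump in the list of lengths, the long edges group into blocks. Section \ref{sec2} shows that each block contains both a cylinder and a member of the family.

In Section \ref{sec3} we build a triangulation one triangle at a time. In a suitable order, the number of choices is bounded in terms of the number of blocks at each scale. This proves Theorems \ref{thmA} and \ref{thmB}.

For pairs, a volume estimate (Section \ref{sec4}) shows that blocks are almost always lobes. In Section \ref{sec5} we deduce that most disjoint pairs are separated by a canonical chain of maximal length. Each lobe of the chain has a free length scale, which accounts for one logarithm. This is the mechanism found in \cite{AMPS} for chains of parallelograms. Section \ref{sec6} counts these chains. Their mean number is computed by shearing the lobes independently, and their variance is bounded with circle averages as in \cite{EM,NRW}. The exponents $\kappa$ and $m$ are studied in Section \ref{sec7}.

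The letter $C$ denotes constants which depend only on the stratum, and $C_\omega$ constants which may depend on the surface.

\subsection{Scales of a triangulation}

The \emph{scale} of an edge is $\sigma(\gamma)=\lceil\log|\gamma|\rceil$. The scale $\sigma(\Delta)$ of a triangle is the largest scale of its sides, and $\sigma_0$ is the smallest scale of an edge. The \emph{profile} of a triangulation is its combinatorial type together with the scales of its edges.

Given an integer $s$, call an edge \emph{long} if $\sigma(\gamma)>s$ and \emph{short} otherwise. An \emph{$s$-block} is a class of triangles of scale greater than $s$, for the equivalence relation generated by sharing a long side. We identify it with the connected open set formed by the interiors of its triangles and of its long sides. Let $b(s)$ be the number of $s$-blocks. The \emph{weight} of the profile is
$$
V=\exp\Big(2\sigma_0+\sum_{s\geq\sigma_0}b(s)\Big).
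$$

A \emph{gap} is a pair $s_-<s_+$ of consecutive values of $\sigma$, and its \emph{width} is $s_+-s_-$. The $s$-blocks are the same for all $s_-\leq s<s_+$. We call them the blocks of the gap.

\section{Long edges come with cylinders}\label{sec2}

The first two lemmas are versions, for regions with boundary, of classical arguments of Kerckhoff, Masur and Smillie \cite{KMS} and of Smillie \cite{Sm} (see also \cite{Vo}). In both, the surface has any area, $\mathcal S$ is a family of pairwise disjoint saddle connections, and a \emph{region} is a component of $X\setminus(\Sigma\cup\bigcup\mathcal S)$.

\begin{lem}\label{short}
Let $U$ be a region which is not a triangle. Suppose that the members of $\mathcal S$ adjacent to $U$ have length at most $\rho$, and that every point of $U$ is within distance $\rho$ of $\Sigma\cup\bigcup\mathcal S$. Then $U$ contains the interior of a saddle connection of length at most $C\rho$.
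\end{lem}

\begin{proof}
Complete $\mathcal S$ to a triangulation. Consider the graph dual to the triangles and edges lying in $U$. It is connected and has at least one edge. If it is a tree, the holonomy of any edge lying in $U$ is a signed sum of at most $3F$ holonomies of adjacent members of $\mathcal S$, and we are done.

Otherwise some closed curve $\Gamma\subset U$ crosses some edge $\gamma$ exactly once. Let $\hat U$ be the compact surface obtained by gluing the triangles of $U$ along the edges lying in $U$. Every point of $\hat U$ is joined to a vertex by a path in $\hat U$ of length at most $2\rho$. Cutting $\gamma$ into pieces of length at most $\rho$, we write its class as a sum of classes of paths in $\hat U$ between vertices, each of length at most $5\rho$. Each path is homotopic in $\hat U$, with fixed endpoints, to a shortest one, which is a concatenation of saddle connections. One of these saddle connections has nonzero algebraic intersection with $\Gamma$. It is not in $\mathcal S$, so its interior lies in $U$.
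\end{proof}

\begin{lem}\label{cyl}
There is $\epsilon_0>0$, depending only on the stratum, with the following property. If $U$ is a union of regions of total area $A>0$, and the members of $\mathcal S$ adjacent to $U$ have length at most $\epsilon_0\sqrt A$, then $U$ contains a cylinder.
\end{lem}

\begin{proof}
A saddle connection which enters a cylinder crosses all of its closed geodesics. So it is enough to find a closed regular geodesic in $U$. Suppose there is none, and rescale so that $A=1$.

Every point of $U$ is within distance $1$ of $\Sigma\cup\bigcup\mathcal S$. Otherwise a Euclidean disc of area $\pi$ would be immersed in $U$. Two of its points would have the same image, and the segment between them would be a closed geodesic.

Assume that the adjacent members of $\mathcal S$ have length at most $\epsilon_j<F^{-1/2}$. For reasons of area, some region of $U$ is not a triangle. Lemma \ref{short} gives a new saddle connection of length at most $C$ in $U$. Add it to $\mathcal S$, remove it from $U$, and apply the element of $\SLR$ which multiplies its direction by $\sqrt{\epsilon_j}$ and the orthogonal direction by $1/\sqrt{\epsilon_j}$. We are in the same situation with $\epsilon_{j+1}=C\sqrt{\epsilon_j}$. If $\epsilon_0$ is small, this step can be repeated more than $E$ times, which is absurd.
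\end{proof}

\begin{lem}\label{block}
Let $U$ be a block of a gap $s_-<s_+$ of width $w\geq2$. Put $\rho=e^{s_-}$ and $\ell=e^{s_+-1}$. After a rotation:
\begin{enumerate}
\item the long sides of $U$ make an angle at most $C/\ell^2$ with the vertical;
\item the short sides of $U$ have horizontal component at most $C/\ell$, so any two of them have virtual area at most $Ce^{-w}$.
\end{enumerate}
Moreover there is $w_0\geq2$, depending only on the stratum, such that $U$ contains a cylinder if $w\geq w_0$.
\end{lem}

\begin{proof}
Let $A\leq1$ be the area of $U$. Long sides are longer than $\ell$. The lines carrying two long sides of one triangle therefore make an angle whose sine is at most $2A/\ell^2$. Since $U$ is connected through long sides, we can rotate so that they are all within $CA/\ell^2$ of the vertical.

A short side has length at most $\rho<\ell$. Its component orthogonal to a long side of the same triangle is at most $2A/\ell$. Its horizontal component is thus at most $CA/\ell$. A diagonal element of $\SLR$ makes all the short sides shorter than $C\sqrt{A\rho/\ell}$. For $w$ large, Lemma \ref{cyl} applies with $\mathcal S$ the set of short edges.
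\end{proof}

Let $\mathcal F$ be a nonempty family of pairwise disjoint saddle connections. List all saddle connections by nondecreasing length. Starting from $\mathcal F$, go through the list and add each one which is disjoint from those already chosen. The result is the \emph{greedy triangulation} of $\mathcal F$. It has the following property.
\begin{itemize}
\item[(G)] A saddle connection which crosses no member of $\mathcal F$ either is an edge or crosses an edge no longer than itself.
\end{itemize}

\begin{lem}\label{greedy}
There is $w_1$ such that, in a gap of width at least $w_1$ of the greedy triangulation, every block has a member of $\mathcal F$ among its long sides. In particular all edges have length at most $C_\omega\max_{\gamma\in\mathcal F}|\gamma|$. The constants $w_1$ and $C_\omega$ are uniform on compact subsets of $\HH$.
\end{lem}

\begin{proof}
Keep the notation of Lemma \ref{block}. Since $\rho$ is at least the length of a saddle connection, the diameter of $\omega$ is at most $C_\omega\rho$. A block contains an edge, so it is not a triangle. By Lemma \ref{short} it contains a saddle connection of length at most $C_\omega\rho$, which is less than $\ell$ if the gap is wide enough. This saddle connection is not an edge, and it crosses only long sides of the block. By (G), one of them belongs to $\mathcal F$.

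It follows that no gap of width at least $w_1$ lies above the longest member of $\mathcal F$. This gives the second assertion.
\end{proof}

\section{Bounds on the number of triangulations}\label{sec3}

\subsection{Triangles on a given edge}

A triangle always has saddle connections as sides, and its interior is embedded and contains no zero.

\begin{lem}\label{triangles}
Let $\gamma$ be a saddle connection, $A>0$ and $L\geq1$. At most $CL$ triangles have $\gamma$ as a side, area in $[A,2A]$, and all sides of length at most $L|\gamma|$.
\end{lem}

\begin{proof}
Orient $\gamma$ and consider the triangles on its left. After a rotation and a diagonal linear map, $\gamma$ goes from $(0,0)$ to $(1,0)$, and the third vertex $(x,y)$ satisfies $|x|\leq L$ and $1\leq y\leq2$. This vertex determines the triangle. For some integer $k$ with $|k|\leq L+1$ we have $0\leq x-ky<2$. Applying the corresponding shear, it suffices to bound by a constant the number of triangles whose third vertex lies in $[0,2]\times[1,2]$.

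Let $\Delta_p$ be the planar triangle with third vertex $p$. Cover the rectangle by a fixed number of discs $D$, each so small that for some vector $z$, the disc $D+z$ lies in the interior of $\Delta_p$ for every $p\in D$. Let $\phi_p:\Delta_p\to X$ and $\phi_{p'}:\Delta_{p'}\to X$ be two of our triangles with $p,p'\in D$. These maps agree on the convex set $\Delta_p\cap\Delta_{p'}$.

The segment from $p$ to $p+z$ maps to the beginning of one of the $d-1$ rays leaving $\Sigma$ in the direction $z$. If $p'$ gives the same ray, then
$$
\phi_p(p+z)=\phi_{p'}(p'+z)=\phi_p(p'+z).
$$
Since $\phi_p$ is injective on the interior, $p=p'$. So each disc accounts for at most $d-1$ triangles.
\end{proof}

Areas of triangles can be extremely small, but they occupy few dyadic ranges.

\begin{lem}\label{areas}
Let $\gamma$ be a saddle connection and $R\geq2$. The nonzero numbers $|\gamma\wedge\delta|$, where $\delta$ is a saddle connection of length at most $R$, are covered by $C_\omega\log R$ intervals of the form $[A,2A]$.
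\end{lem}

\begin{proof}
In a fixed basis of $H_1(X,\Sigma;\mathbb{Z})$, the coordinates of $\delta$ are at most $C_\omega R$. By Cramer's rule, any $d+1$ such classes satisfy a nontrivial integer relation with coefficients at most $M=(C_\omega R)^d$. The numbers $\gamma\wedge\delta$ satisfy the same relation. So we cannot find $d+1$ nonzero values $|\gamma\wedge\delta|$, each more than $dM$ times the next: the largest one occurring in the relation could not be cancelled. The values are therefore covered by $d$ intervals of the form $[A,dMA]$.
\end{proof}

\subsection{Ordering of the triangles}

The next lemma applies to a triangulation of $X$. With the same definitions, it also applies to a triangulated subsurface whose triangles are connected through common sides.

\begin{lem}\label{order}
Given a profile and an edge $\gamma_1$ of scale $\sigma_0$, we can order the triangles $\Delta_1,\Delta_2,\dots$ and choose a side $\gamma_i$ of each $\Delta_i$, so that $\gamma_i$ is a side of an earlier triangle for $i>1$, and the numbers $L_i=e^{\sigma(\Delta_i)-\sigma(\gamma_i)}\geq1$ satisfy
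$$
\prod_iL_i\leq\exp\sum_{s\geq\sigma_0}b(s).
$$
\end{lem}

\begin{proof}
Start with a triangle containing $\gamma_1$. At each later step, among the edges separating a chosen triangle from an unchosen one, take one of largest scale as $\gamma_i$, and let $\Delta_i$ be the unchosen triangle.

Fix $s$. As long as some $s$-block is partly but not entirely chosen, the rule selects an edge of scale greater than $s$. So $\sigma(\gamma_i)\leq s<\sigma(\Delta_i)$ can hold only when $\Delta_i$ is the first triangle of its $s$-block. This happens for at most $b(s)$ indices $i$. Summing over $s$ gives the result.
\end{proof}

\begin{prop}\label{count}
Fix a profile of weight $V$, and let $R,B\geq2$. Among the triangulations of $\omega$ with this profile, at most $C_\omega V(\log R)^F$ have all edges of length at most $R$, and at most $C_\omega V(\log B)^F$ have all triangles of area at least $1/(2B)$.
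\end{prop}

\begin{proof}
By \eqref{masur} there are at most $C_\omega e^{2\sigma_0}$ choices for $\gamma_1$. Once the earlier triangles are known, so is $\gamma_i$, and the sides of $\Delta_i$ have length at most $eL_i|\gamma_i|$. By Lemma \ref{triangles} there are at most $CL_i$ choices for $\Delta_i$ in each dyadic range of areas. The number of ranges is at most $C_\omega\log R$ in the first case, by Lemma \ref{areas}, and at most $C\log B$ in the second. We conclude with Lemma \ref{order}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmA}}

Consider the greedy triangulation of a family counted by $D_k(\omega,R)$. Its scales lie in $[-C_\omega,\log R+C_\omega]$, so there are $O_\omega((\log R)^E)$ possible profiles. By Lemmas \ref{block} and \ref{greedy}, a gap of width at least $\max(w_0,w_1)$ has at most $\min(k,\kappa(\omega))$ blocks. The other gaps have bounded total width and at most $F$ blocks. Hence
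\begin{equation}\label{weight}
V\leq C_\omega R^a,
\end{equation}
and for $k=2$ the constant is uniform on compact subsets of $\HH$. A triangulation contains boundedly many families and $E+F<5d$, so Proposition \ref{count} gives the upper bound.

By Lemma \ref{greedy}, a nonempty disjoint family with at most $k$ members, of length at most $R/C_\omega$, extends to a family counted by $D_k(\omega,R)$. Each extension arises from boundedly many families. Starting from single saddle connections, \eqref{masur} gives $D_k(\omega,R)\geq R^2/C_\omega$. Starting from one saddle connection across each of $\min(k,\kappa(\omega))$ disjoint cylinders, and twisting them independently, we get $D_k(\omega,R)\geq R^{\min(k,\kappa(\omega))}/C_\omega$. \qed

\subsection{The principal stratum}

We now prove Theorem \ref{thmB}. Put $\kappa=3g-3\geq3$.

\paragraph{Systems of cylinders.}
Let $P$ be a system of $\kappa$ disjoint cylinders. Each component of the complement of their core curves contains a zero, so it has negative Euler characteristic by Gauss--Bonnet. The core curves thus form a pants decomposition, with one zero in each pair of pants.

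At this zero the total angle is $4\pi$, and each of the three cylinder boundaries takes up a positive multiple of $\pi$. There are two possibilities. Either one boundary consists of two saddle connections, each of which is a whole boundary component of a shorter cylinder. Or the three boundaries are the sides of a triangle, and then they belong to three different cylinders, since they are not parallel. So $X$ is made of the cylinders and of some triangles, and no cylinder is adjacent to itself.

\paragraph{Triangulations attached to a system.}
Let $\mathcal A_P(R)$ be the set of triangulations with edges of length at most $R$ which have a gap of width at least $w_0$ with exactly $\kappa$ blocks, each containing a cylinder of $P$. If a triangulation with edges of length at most $R$ lies in no $\mathcal A_P(R)$, all such gaps have at most $\kappa-1$ blocks, by Lemma \ref{block}. Since $\kappa-1\geq2$, Proposition \ref{count} bounds the number of these triangulations by $O_\omega(R^{\kappa-1}(\log R)^{5d})$.

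Consider a gap as in the definition of $\mathcal A_P(R)$. Its short edges avoid the cylinders of $P$, so they lie in their boundaries. Each block is therefore one cylinder together with at most two adjacent triangles. It is an annulus with at most two short sides on each boundary component. In particular it contains only one cylinder, whose circumference is at most $2e^{s_-}$. Blocks of a higher gap lie inside blocks of a lower one, so the sets $\mathcal A_P(R)$ are pairwise disjoint.

The topological triangulations of such an annulus form a bounded number of orbits under the Dehn twist. Each triangulation has an edge joining the two boundary components, and the twist adds the holonomy of the core to this edge. So an orbit has at most $2R/\ell_i+1$ members with edges of length at most $R$. Since $\ell_i\leq2R$ whenever $\mathcal A_P(R)$ is nonempty,
\begin{equation}\label{dominate}
\#\mathcal A_P(R)\leq CR^\kappa/(\ell_1\cdots\ell_\kappa).
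\end{equation}

Now fix $P$. The number of triangulations with edges of length at most $R$ which contain the boundaries of the cylinders is asymptotic to $\tau(P)\prod_i(2R/\ell_i)$. All but $O_P(R^{\kappa-1})$ of them are strongly twisted in every cylinder, and so belong to $\mathcal A_P(R)$. Any other element of $\mathcal A_P(R)$ has an edge which crosses from a cylinder into an adjacent triangle. This edge ends at the opposite corner of the triangle. Its direction is then bounded away from that of the cylinder, so its length is $O_P(1)$, and there are $O_P(1)$ choices in this annulus. Hence
\begin{equation}\label{termwise}
\#\mathcal A_P(R)\sim\tau(P)\,(2R)^\kappa/(\ell_1\cdots\ell_\kappa).
\end{equation}

\paragraph{Convergence of the series.}
Let $L\geq1$ and suppose $L\leq\max_i\ell_i(P)<2L$. At least $\prod_i(L/\ell_i)$ triangulations contain the boundaries of the cylinders of $P$ and have all their other edges of length between $L$ and $C_\omega L$. Each triangulation arises in this way from boundedly many $P$, since the cylinders are unions of its triangles.

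In such a triangulation, a gap of width at least $w_0$ with $2e^{s_-}<L$ has at most $\kappa-1$ blocks. Indeed each cylinder of $P$ lies in a block, and if there were $\kappa$ blocks its circumference would be at most $2e^{s_-}$. The gaps with $2e^{s_-}\geq L$ have bounded total width. So $V\leq C_\omega L^{\kappa-1}$, and Proposition \ref{count} gives
$$
\sum_{P:\ L\leq\max\ell_i<2L}\frac1{\ell_1\cdots\ell_\kappa}\leq C_\omega\frac{(\log 2L)^{5d}}{L}.
$$
This is summable over powers of $2$, and only finitely many $P$ have $\max\ell_i<1$. Theorem \ref{thmB} follows from \eqref{dominate}, \eqref{termwise} and dominated convergence. \qed

\section{Bounds on the volume of non-Diophantine triangulations}\label{sec4}

Call $\omega$ \emph{generic} if $c\wedge c'\neq0$ for all linearly independent $c,c'\in H_1(X,\Sigma;\mathbb{Z})$. Generic surfaces form an invariant set of full measure. The class of a saddle connection is primitive, because some closed curve in $X\setminus\Sigma$ crosses it once. So on a generic surface, parallel saddle connections have the same class up to sign, and in particular the same length. We need a quantitative form of genericity.

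\begin{dfnt}
Put $\eta=2^{-d}$ and $\nu=(2E+2)/\eta$. A set of disjoint saddle connections is \emph{$B$-Diophantine} if, for every integer $N\geq1$, any two integer combinations $c,c'$ of its members with coefficients bounded by $N$ satisfy
$$
c\wedge c'=0\qquad\text{or}\qquad|c\wedge c'|\geq B^{-1}N^{-\nu}.
$$
\end{dfnt}

\begin{lem}\label{volume}
For a profile of weight $V$ and $B\geq1$, the mean number, with respect to $\mu$, of triangulations with this profile which are not $B$-Diophantine is at most $CB^{-\eta}V$.
\end{lem}

\begin{proof}
A surface with a labelled triangulation of a given combinatorial type is determined by its periods. By the definition of $\mu$, the mean is at most a constant times the Lebesgue measure of the periods of the surfaces $u\omega$, where $1/2\leq u\leq1$ and $\omega$ carries such a triangulation.

Order the triangles by Lemma \ref{order} and build a basis $f_0,\dots,f_{d-1}$ of $H_1(X,\Sigma;\mathbb{Q})$ as follows. Take $f_0=\gamma_1$. Whenever the sides of $\Delta_i$ are not all in the span of the classes already chosen, take a side other than $\gamma_i$ as the next class $f_j$, and write its holonomy as
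$$
f_j=\big(\xi_j+\sqrt{-1}\,\zeta_j/|\gamma_i|^2\big)\gamma_i,\qquad\zeta_j=\gamma_i\wedge f_j .
$$
Here $\gamma_i$ is determined by $f_0,\dots,f_{j-1}$. Lebesgue measure is a constant multiple of $df_0\prod_j d\xi_j\,d\zeta_j$. Our set lies in the box
$$
|f_0|\leq e^{\sigma_0},\qquad|\xi_j|\leq eL_i,\qquad|\zeta_j|\leq2,
$$
whose volume is at most $CV$. Let $\mathbb P$ be the uniform probability on the box. By induction on $j$, nonzero rational classes have almost surely nonzero holonomy, so these formulas make sense almost everywhere on the box.

We claim that for linearly independent integer combinations $c,c'$ of $f_0,\dots,f_j$ and $0<\epsilon\leq1$,
\begin{equation}\label{small}
\mathbb P(|c\wedge c'|\leq\epsilon)\leq C\epsilon^{2^{-j}},
\end{equation}
with $C$ independent of $c,c'$. For $j=0$ there is nothing to prove. Write $c=af_j+k$ and $c'=a'f_j+k'$, where $k,k'$ involve only earlier classes. By induction we may assume $(a,a')\neq(0,0)$. Then $h=ak'-a'k=ac'-a'c$ is a nonzero class, and
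$$
c\wedge c'=f_j\wedge h+k\wedge k'.
$$
Once the earlier coordinates are fixed, this is an affine function of $(\xi_j,\zeta_j)$.

If the class $h$ is a multiple of $\gamma_i$, the factor has absolute value at least $1/C$, because $h$ has integer coordinates and $\gamma_i$ has bounded ones. Up to sign this factor is the coefficient of $\zeta_j$, so the probability is at most $C\epsilon$.

Otherwise we apply the induction hypothesis to $h$ and a bounded integer multiple of $\gamma_i$. Outside a set of probability $C\epsilon^{2^{-j}}$, the coefficient $\gamma_i\wedge h$ of $\xi_j$ has absolute value at least $\sqrt\epsilon$. The conditional probability is then at most $\sqrt\epsilon$. This proves \eqref{small}.

The edges have coordinates with bounded denominators. Summing \eqref{small} over all pairs of combinations, the probability of not being $B$-Diophantine is at most $C\sum_N N^{2E}(B^{-1}N^{-\nu})^\eta\leq CB^{-\eta}$.
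\end{proof}

From now on $R=e^t$, and a \emph{pair} is an ordered pair of disjoint saddle connections of length at most $e^t$. There are $2D_2(\omega,e^t)$ of them. We put
$$
\mathbb T=\{\sqrt k: k\in\mathbb N\},\qquad p=(E+3)/\eta,\qquad B=t^p.
$$

\begin{cor}\label{dioph}
For almost every $\omega$ and all large $t\in\mathbb T$, at most $e^{2t}$ pairs have a greedy triangulation which is not $B$-Diophantine.
\end{cor}

\begin{proof}
On a compact subset of $\HH$, these triangulations have $O(t^E)$ possible profiles, each of weight $O(e^{2t})$ by \eqref{weight}. By Lemma \ref{volume} and Markov's inequality, the assertion fails at $t$ on a part of this subset of measure $O(t^{-3})$. This is summable over $\mathbb T$, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Structure of a typical pair}\label{sec5}

Let $m=m(\HH)$. Proposition \ref{mbounds} shows, independently of what follows, that $2\leq m\leq d-2$.

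\subsection{Arms and forks}

\begin{dfnt}
An \emph{arm} of length $j\geq1$ consists of a saddle connection $\alpha$, its \emph{tip}, and lobes $U_1\subset\dots\subset U_j$ containing it. Writing $U_0=\alpha$, $v_0=\alpha$ and $v_i=v_{U_i}$, we require for $1\leq i\leq j$:
\begin{itemize}
\item[(a)] $v_{i-1}\wedge v_i\neq0$;
\item[(b)] no lobe $U$ with $U_{i-1}\subset U\subsetneq U_i$ has boundary class $\pm v_i$.
\end{itemize}
The \emph{layer} $W_i$ is the closure of $U_i\setminus U_{i-1}$. The arm has \emph{height at most $H$} if each layer has a triangulation, containing $\alpha$ when $i=1$, whose edges form an $H$-Diophantine set and have pairwise virtual areas at most $H$. The arm is \emph{$K$-steep} if $|v_{i-1}|\geq K|v_i|$ for all $i$.

A \emph{fork} is an ordered pair of arms, of lengths $j$ and $j'$ with $j+j'=m+1$, whose last lobes have disjoint interiors and the same boundary class $\pm v$. We call $v$ the \emph{root}. A fork has height at most $H$, or is $K$-steep, if this holds for both arms.
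\end{dfnt}

The two tips of a fork are disjoint. By (a), the edges of $W_i$ include those of $\partial U_i$ and of $\partial U_{i-1}$ (the tip, if $i=1$). So height at most $H$ implies
\begin{equation}\label{wedge}
H^{-1}\leq|v_{i-1}\wedge v_i|\leq H,
\end{equation}
and it implies that all the triangles have area at least $1/(2H)$. We always assume $H\geq2$.

\begin{lem}\label{arms}
Let $\omega$ be generic and $K\geq2H^4$. In a $K$-steep arm of height at most $H$, the interior of each lobe, with $\Sigma$ removed, is connected. Given a saddle connection $\gamma$ and $L\geq2$, there are at most $H^CL(\log L)^E$ such arms with $\gamma$ in the boundary of the last lobe and tip of length at most $L|\gamma|$.
\end{lem}

\begin{proof}
Triangulate the layers as in the definition of the height. By \eqref{wedge}, an edge $\delta$ of $W_i$ has holonomy $xv_{i-1}+yv_i$ with $|x|,|y|\leq H^2$. Either $x=0$, and then $\delta=\pm v_i$ by genericity, or $|x|\geq H^{-2}$, and then
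\begin{equation}\label{layer}
|v_{i-1}|/(2H^2)\leq|\delta|\leq2H^2|v_{i-1}|.
\end{equation}

We show by induction that the triangles of $U_i$ are connected through edges not parallel to $v_i$. The triangles of $U_{i-1}$ lie in one class for this relation, since their sides are longer than $v_i$. For $i=1$, use the two triangles along the tip instead. The union of this class is a lobe with boundary class $\pm v_i$. By (b) it is $U_i$. This proves the first assertion.

It also shows, with \eqref{layer}, that $U_i$ is the only $s$-block of the triangulated subsurface $U_j$ when $2H^2|v_i|\leq e^s<|v_{i-1}|/(2H^2)$. Only $O(\log H)$ other values of $s\geq\sigma(\gamma)$ have $b(s)\neq0$. The edge $\gamma$ is a shortest one, so Lemma \ref{order} gives $\prod L_i\leq H^CL$. There are $O((\log HL)^E)$ possible profiles, and $O(\log H)$ dyadic ranges for each area. We conclude with Lemma \ref{triangles}, since the triangulated subsurface determines the arm up to boundedly many choices.
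\end{proof}

\subsection{A pair comes from at most one steep fork}

\begin{lem}\label{unique}
There is $C_1$ such that, if $\omega$ is generic and $K\geq H^{C_1}$, two $K$-steep forks of height at most $H$ with the same ordered pair of tips are equal.
\end{lem}

\begin{proof}
We first show that, of two such arms with the same tip, one is an initial segment of the other. Suppose that they agree up to $U_{i-1}$ and continue with $U_i$ and $U_i'$. Put $u=v_{i-1}$, $v=v_i$ and $v'=v'_i$. The identity $(v\wedge v')u=(u\wedge v')v-(u\wedge v)v'$ and \eqref{wedge} give
\begin{equation}\label{close}
|v\wedge v'|\leq2H/K .
\end{equation}

If $v$ and $v'$ are parallel, the boundaries of $U_i$ and $U'_i$ do not cross. The closure of the intersection of their interiors is a lobe with boundary class $\pm v$ containing $U_{i-1}$. By (b), $U_i=U_i'$.

Suppose they are not parallel, so that $U_i\neq U'_i$. The interiors, with $\Sigma$ removed, are connected and they meet. So a boundary saddle connection of one lobe, say $U_i'$, passes through the interior of the other. Take a maximal subsegment $I$ of it, of positive length, contained in $U_i$. It avoids the interior of $U_{i-1}\subset U_i'$, so it lies in $W_i$, and its endpoints are in $\partial U_i\cup\Sigma$. Sliding the endpoints along $\partial U_i$ to zeros, we obtain an integer combination $c$ of the edges of $W_i$ with
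$$
0<|c\wedge v|\leq|v'\wedge v| .
$$

To bound its coefficients, apply the linear map sending $(u,v)$ to the standard basis. The segment $I$ and the edges of $W_i$ now have length at most $2H^2$, and the triangles have area at least $1/(2H^2)$. So their sides and angles are at least $H^{-C}$. The segment $I$ can therefore cut off at most $H^C$ consecutive corners around one vertex. When it cuts off corners at opposite ends of the side shared by two consecutive triangles, its length in these triangles is at least $H^{-C}$. Hence $I$ crosses at most $H^C$ edges, and the coefficients of $c$ can be taken to be at most $H^C$. The Diophantine condition gives $|c\wedge v|\geq H^{-1-C\nu}$. This contradicts \eqref{close} if $C_1$ is large.

Now take two forks with the same tips and arm lengths $(j,j')$ and $(k,k')$. If $j<k$, then $j'>k'$. Comparing first arms shows that the second root is shorter than the first, and comparing second arms shows the opposite. So $j=k$, and the forks are equal.
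\end{proof}

\subsection{Most pairs come from a steep fork}

\begin{prop}\label{exist}
Let $\omega$ be generic and put $p_1=4Ep+1$. Fix $q>0$, and let $K=t^q$ and $H\geq t^{p_1}$. For large $t$, among the pairs whose greedy triangulation is $B$-Diophantine, all but
$$
O_{\omega,q}\big(e^{2t}t^{m-1}(\log t)^{5d}\big)
$$
are the tips of a $2K$-steep fork of height at most $H$ whose root has length at least $2K$.
\end{prop}

\begin{proof}
Let $(\alpha,\beta)$ be such a pair. By Proposition \ref{count}, a profile of weight $V$ accounts for $O_\omega(V(\log t)^F)$ pairs. By Lemma \ref{greedy}, $b(s)\leq2$ for all but boundedly many $s$. So $V\leq C_\omega e^{2t-z}$, where $z$ is the number of integers $s\in[\sigma_0,t]$ with $b(s)\leq1$. There are $O_\omega(t^E)$ profiles and $p\geq E$, so we may discard those with $z\geq\log B$.

Call a gap \emph{wide} if its width is at least $w=2\log B$. In the remaining profiles the largest scale is within $w$ of $t$. Each wide gap has exactly two blocks, one with $\alpha$ and the other with $\beta$ among its long sides. Let $G_1,\dots,G_r$ be the wide gaps in increasing order. They split the edges into $r+1$ groups, and within a group the scales differ by at most $Ew$.

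The number of profiles with a given $r$ is $O_\omega(t^r(\log t)^{E-r})$. So we may discard those with $r\leq m-1$. For the same reason we may discard those with $r=m$ in which $\sigma_0$, or the width of some wide gap, is at most $\log K+2$. We show that every remaining pair has the required fork.

\paragraph{The blocks are lobes.}
Let $U^k$ and $Y^k$ be the closures of the blocks of $G_k$ containing $\alpha$ and $\beta$. They decrease with $k$. By Lemma \ref{block}, two short sides of one block have virtual area at most $Ce^{-w}<1/B$. They are therefore parallel, and have the same class up to sign. So $U^k$ and $Y^k$ are lobes, and all the short sides of a block have the length of its boundary edges.

Let $2\leq k\leq r$. An edge of the group between $G_{k-1}$ and $G_k$ is a long side of a block of $G_{k-1}$, say of $U^{k-1}$. Then $U^k\neq U^{k-1}$. Otherwise this edge would be a short side of $U^k$ longer than the boundary edges, which lie below $G_{k-1}$. So at each step at least one of the two lobes changes. Also, whenever $U^k\neq U^{k-1}$, some boundary edge of $U^k$ is a long side of $U^{k-1}$, by connectedness. The boundary of $U^k$ then belongs to the group between $G_{k-1}$ and $G_k$.

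List the distinct $U^k$ as $U_1\subset\dots\subset U_j$ and the distinct $Y^k$ as $Y_1\subset\dots\subset Y_{j'}$. We have shown that
\begin{equation}\label{lengths}
j+j'\geq r+1,
\end{equation}
and that a wide gap separates the scales of $v_{i-1}$ and $v_i$ for $1\leq i\leq j$. The same holds on the side of $\beta$.

\paragraph{The lobes form arms.}
Condition (a) holds because $v_{i-1}$ and $v_i$ have different lengths. Suppose that a lobe $U$ violates (b). Then some saddle connection $\gamma\subset\partial U$ meets the block whose closure is $U_i$. It has length $|v_i|$ and crosses neither $\alpha$ nor $\beta$. It is not an edge, since the edges meeting the block are long. It cannot cross a short side of the block, to which it is parallel. So it crosses only longer edges, against (G).

The triangles of a layer $W_i$ belong to a block of some $G_k$ and to no block of a higher wide gap. Their sides are short sides of this block, or long sides in the group just above $G_k$. With $\ell$ as in Lemma \ref{block}, all these sides have vertical component at most $Ce^{Ew}\ell$ and horizontal component at most $Ce^{Ew}/\ell$. Their virtual areas are at most $CB^{4E}\leq H$. So the arm has height at most $H$, and the same holds for $\beta$.

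\paragraph{The arms form a fork.}
Consider the lobes
$$
U_1\subset\dots\subset U_j\subset Y_{j'}^c\subset\dots\subset Y_1^c .
$$
If the boundaries of $U_j$ and $Y_{j'}$ were not parallel, this would be a chain of length $j+j'>m$, by \eqref{lengths} and $r\geq m$. So they are parallel. Omitting $Y_{j'}^c$ leaves a chain of length $j+j'-1$. Hence $r=m$ and $j+j'=m+1$, and we have a fork. Since $\sigma_0$ and the widths of the wide gaps exceed $\log K+2$, it is $2K$-steep and its root has length at least $2K$.
\end{proof}

\section{Counting of the forks}\label{sec6}

Fix $p'\geq p_1$ and put $H=t^{p'}$ and $K=t^q$, where $q$ will be large in terms of $p'$. Implied constants may depend on $p'$ and $q$.

A fork has $m+2$ vectors: the root $v$, and the $v_i$ of the two arms which precede it, including the tips $\alpha$ and $\beta$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/2,\infty)$. Put $\psi^-(x)=\chi(t(t-x))$ and $\psi^+(x)=\chi(t(t-x)+1)$. We give a fork the weight
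$$
\Phi^\pm=\psi^\pm(\log|\alpha|)\,\psi^\pm(\log|\beta|)\;\chi\Big(\log\frac{|v|}{K}\Big)\prod\chi\Big(\log\frac{|v_{i-1}|}{K|v_i|}\Big),
$$
where the product is over the $m+1$ layers of the two arms. Let $M^\pm(\omega)$ be the sum of $\Phi^\pm$ over the forks of height at most $H$. By Lemma \ref{unique}, Corollary \ref{dioph} and Proposition \ref{exist}, for almost every $\omega$ and all large $t\in\mathbb T$,
\begin{equation}\label{sandwich}
M^-(\omega)\leq2D_2(\omega,e^t)\leq M^+(\omega)+O_\omega\big(e^{2t}t^{m-1}(\log t)^{5d}\big).
\end{equation}

\subsection{The mean}

The next lemma rests on a Siegel--Veech formula for forks. As in \cite{Ve}, it comes from the uniqueness of invariant measures on a homogeneous space.

\begin{lem}\label{mean}
There is a nondecreasing function $H\mapsto c_H\in[0,\infty)$, depending only on $\HH$ and positive for large $H$, such that for $q$ large
$$
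\int M^\pm d\mu=c_H\,e^{2t}t^m\Big(1+O\Big(\frac{\log t}{t}\Big)\Big).
$$
\end{lem}

\begin{proof}
Fix the arm lengths $(j,j')$. For a Borel set $Z$ of $(m+2)$-tuples of vectors, let $\Lambda(Z)$ be the mean number of forks of height at most $H$, with a choice of signs for their vectors, whose tuple lies in $Z$. For each layer write
$$
v_{i-1}=\big(\xi_i+\sqrt{-1}\,\zeta_i/|v_i|^2\big)v_i,\qquad\zeta_i=v_i\wedge v_{i-1}.
$$
Then $(v,\xi,\zeta)$ are coordinates on the tuples, in which Lebesgue measure is $dv\,d\xi\,d\zeta$. By \eqref{wedge}, $\Lambda$ lives on the set where $H^{-1}\leq|\zeta_i|\leq H$.

\paragraph{Shearing the lobes.}
For $u\in\mathbb R$, apply the linear map $z\mapsto z+u\,(v_i\wedge z)\,v_i$ to the lobe $U_i$ and leave its complement unchanged. The boundary vectors are fixed, so the two parts glue back to a surface of $\HH$. Each layer is moved by one element of $\SLR$ and homology relations are preserved. So this is a flow on surfaces with a marked fork, and it preserves the height.

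Take a triangulation containing the tips and the boundaries of the lobes. Choose period coordinates among its edges, one of them in $\partial U_i$. The flow fixes the coordinates of the edges of $U_i^c$, including $v_i$. It applies to the others a matrix of determinant one which depends only on $v_i$ and $u$. So it preserves Lebesgue measure and the area, and hence the induced measure on surfaces of area one.

On tuples, these $m+1$ flows commute with each other and with $\SLR$. So $\Lambda$ is invariant under an action of $\SLR\times\mathbb R^{m+1}$. The orbits are the level sets of $\zeta$, and $dv\,d\xi$ is an invariant measure on each of them. By Lemma \ref{arms} and Theorem \ref{L2}, $\Lambda$ is finite on the open set where $1<|v|<2$ and $2H^4<\xi_i<4H^4$. This set meets every orbit, so $\Lambda$ is locally finite. Disintegrating over $\zeta$, we get
\begin{equation}\label{product}
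\Lambda=dv\,d\xi\,\lambda_H^{j,j'}(d\zeta)
\end{equation}
for a finite measure $\lambda_H^{j,j'}$. Its total mass $|\lambda_H^{j,j'}|$ is nondecreasing in $H$.

\paragraph{Integration.}
On the support of $\Phi^\pm$ we have $|v_i|\geq K$ and $|v_{i-1}|\geq K|v_i|$. Replace $|v|$ and the $|\xi_i|$ by the logarithms of the lengths of the $m+2$ vectors. Up to a factor $1+O(H^2/K^2)$, the measure $dv\,d\xi$ becomes $2^{m+2}\pi|\alpha||\beta|$ times Lebesgue measure. The factor $2^{m+2}$ cancels the number of choices of signs.

Fix $\log|\alpha|=t-y$ and $\log|\beta|=t-y'$. The other $m$ variables increase from the root towards each tip. The integral of the factors $\chi$ over them is
$$
\int_0^t\frac{(t-x)^{j-1}}{(j-1)!}\,\frac{(t-x)^{j'-1}}{(j'-1)!}\,dx+O\big(t^{m-1}(\log K+|y|+|y'|)\big).
$$
It remains to integrate against $e^{2t-y-y'}\psi^\pm(t-y)\psi^\pm(t-y')$. This gives the formula, with
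$$
c_H=\sum_{j+j'=m+1}\frac{\pi\,|\lambda_H^{j,j'}|}{m\,(j-1)!\,(j'-1)!}.
$$

\paragraph{Positivity.}
A chain $U_1\subset\dots\subset U_m$ persists on an open subset of $\HH$. Choose a saddle connection $\alpha$ in $U_1$ and a saddle connection $\beta$ in $U_m^c$, neither parallel to the boundary of its lobe. For $i=1,\dots,m$ in turn, replace $U_i$ by a minimal lobe inside it with the same boundary class which contains $U_{i-1}$. Do the same for the original $U_m^c$ and $\beta$. We obtain a fork with arm lengths $(m,1)$.

By Lemma \ref{volume}, on almost every surface each triangulation is $H$-Diophantine for some $H$. So this fork almost surely has finite height. By \eqref{product}, $c_H>0$ for large $H$.
\end{proof}

\subsection{The variance}

\begin{lem}\label{variance}
If $q$ is large enough in terms of $p'$, then $\big\|M^\pm-\int M^\pm d\mu\big\|_2\leq e^{2t}t^{-2}$ for large $t$.
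\end{lem}

\begin{proof}
In this proof, $C'$ denotes constants which depend on $p'$ but not on $q$. Let $\varphi\geq0$ be smooth, supported in $[-1,1]$, with $\sum_{s\in\mathbb Z}\varphi(x-s)=1$. Its integral is $1$. Put $\Phi_s=\varphi(\log|v|-s)\,\Phi^\pm$, and let $M_s$ be the corresponding sum over forks. Then $M^\pm=\sum_sM_s$, where $\log K-1\leq s\leq t+2$.

We regard $\Phi_s$ as a function of the numbers $\log|z|$, where $z$ runs over the vectors of the fork. Its Lipschitz constant is $O(t)$. Summing over the forks of height at most $H$, define
$$
h(\omega)=\sum\Phi_s\big((s+\log|\Imm z|)_z\big)\;\varphi\Big(\frac{\Ree v}{\Imm v}\Big).
$$

\paragraph{Norms of $h$.}
In a nonzero term, $e^{-1}\leq|\Imm v|\leq e$, and the $|\Imm z|$ grow by a factor at least $K$ at each step along an arm. By \eqref{wedge}, the slopes $\Ree z/\Imm z$ of consecutive vectors differ by $O(H/K)$. So all slopes are bounded. The fork is then $K/C$-steep, its root has length between $1/C$ and $C$, and its tips have length at most $Ce^{t-s}$.

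These three conditions are invariant under rotation. By Lemma \ref{arms}, at most $t^{C'}e^{2(t-s)}N(\omega,C)$ forks satisfy them. Since the slopes are bounded, each term of $h$ has derivative $O(t)$ along the rotations. Theorem \ref{L2} gives $\|h\|_2+\|\partial_\theta h\|_2\leq t^{C'}e^{2(t-s)}$. By Theorem \ref{gap},
\begin{equation}\label{decay}
\Big\|A_sh-\int h\,d\mu\Big\|_2\leq t^{C'}e^{2(t-s)}e^{-\lambda s}.
\end{equation}

\paragraph{Comparison with $M_s$.}
Forks and heights are $\SLR$-equivariant. A fork of $\omega$ thus contributes to $A_sh(\omega)$ the amount
$$
\frac1{2\pi}\int_0^{2\pi}\Phi_s\big((\log|\Imm r_\theta z|)_z\big)\;\varphi\Big(e^{2s}\frac{\Ree r_\theta v}{\Imm r_\theta v}\Big)d\theta .
$$
Suppose that this amount, or the contribution of the fork to $M_s$, is nonzero. By \eqref{wedge}, all its vectors make an angle $O(e^{-2s})$ with the line of $v$. On the support of the second factor we then have $\log|\Imm r_\theta z|=\log|z|+O(e^{-4s})$. The integral of the second factor is $2e^{-2s}(1+O(e^{-4s}))$. So the contributions of the fork to $\pi e^{2s}A_sh$ and to $M_s$ differ by $O(te^{-4s})$.

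By Lemma \ref{arms}, there are at most $t^{C'}e^{2(t-s)}N(\omega,Ce^s)$ such forks. With \eqref{L2r},
$$
\|M_s-\pi e^{2s}A_sh\|_2\leq t^{C'}e^{2t}e^{-4s}.
$$
We may assume $\lambda\leq4$. By \eqref{decay}, $M_s$ is within $t^{C'}e^{2t}e^{-\lambda s}$ of a constant in $L^2$. Summing over $s$, we find that $M^\pm$ is within $t^{C'}e^{2t}K^{-\lambda}$ of a constant, and hence of its mean. It suffices to take $q\geq(C'+2)/\lambda$.
\end{proof}

\subsection{End of the estimation}\label{end}

Take $q$ large enough for both $p'=p_1$ and $p'=2p_1$. By Lemma \ref{variance}, Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $|M^\pm-\int M^\pm d\mu|\leq e^{2t}$ for all large $t\in\mathbb T$.

Put $f(t)=c_{t^{p_1}}$ and $\epsilon(t)=(\log t)^{5d}/t$. By \eqref{sandwich} and Lemma \ref{mean}, for almost every $\omega$ and all large $t\in\mathbb T$,
\begin{equation}\label{two}
\frac{2D_2(\omega,e^t)}{e^{2t}t^m}=f(t^i)+O_\omega\big((1+f(t^i))\,\epsilon(t)\big),\qquad i=1,2 .
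\end{equation}

We do not yet know that $f$ is bounded. Comparing the two equalities \eqref{two} on one surface gives
$$
1+f(t^2)\leq(1+f(t))\big(1+O(\epsilon(t))\big).
$$
The set $\mathbb T$ is stable under squaring, and $\sum_{k\geq0}\epsilon(t^{2^k})=O(\epsilon(t))$. So the nondecreasing function $f$ has a finite limit $2c(\HH)$, and $f(t)=2c(\HH)+O(\epsilon(t))$ on $\mathbb T$. The limit is positive by Lemma \ref{mean}. Now \eqref{two} reads
$$
D_2(\omega,e^t)=c(\HH)\,e^{2t}t^m\big(1+O_\omega(\epsilon(t))\big),\qquad t\in\mathbb T .
$$
Consecutive elements of $\mathbb T$ near $t$ differ by $O(1/t)$, and $D_2(\omega,\cdot)$ is nondecreasing. So the same estimate holds for all large real $t$.

\section{Properties of the exponents}\label{sec7}

\begin{prop}\label{kappa}
Every surface satisfies $\kappa(\omega)\leq g+n-1$, with equality on an open subset of $\HH$ of full measure.
\end{prop}

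\begin{proof}
The core curves of $k$ disjoint cylinders cut $X$ into at least $k-g+1$ pieces, and each piece contains a zero. This gives the inequality.

Wright \cite[Section 8]{Wr} shows that on a horizontally periodic surface of $\HH$ with the largest possible number of horizontal cylinders, every class of $H^1(X,\Sigma;\mathbb R)$ vanishing on the core curves is a combination of the twists of the cylinders. The core curves span a space of dimension at most $g$, so there are at least $d-g=g+n-1$ cylinders. Having that many disjoint cylinders is an open and $\SLR$-invariant condition. It holds almost everywhere because $\mu$ is ergodic.
\end{proof}

\begin{prop}\label{mbounds}
We have $2\leq m(\HH)\leq d-2$, and $m(\HH)=d-2$ if and only if $\HH$ is hyperelliptic.
\end{prop}

\begin{proof}
\emph{Lower bound.} Take a cylinder $Z$ on a generic surface, and cut along all the saddle connections parallel to it. There are at most $d-1$ of them, and they span a line in homology. Suppose that every region is a cylinder parallel to $Z$. Then homology is spanned by this line and one class for each cylinder, so there are at least $d-1$ cylinders. Each of them then has a single saddle connection on each boundary component, and $X$ is a torus.

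So some region is not a cylinder parallel to $Z$. After contracting the direction of $Z$, Lemma \ref{cyl} shows that this region contains a cylinder $Z'$, which is not parallel to $Z$. Then $\overline Z\subset(\overline{Z'})^c$ is a chain of length $2$.

\emph{Upper bound.} The oriented boundary edges of a lobe have holonomy $\pm v$ and sum to zero, so their number is even. The number of triangles of the lobe is then even too. The lobes of a chain are distinct unions of triangles of one triangulation, which has $2d-2$ triangles. So there are at most $d-2$ of them.

\emph{Equality.} A chain of length $d-2$ cuts $X$ into $d-1$ slabs of two triangles each. A triangle has at most one side in a given direction. So each $\partial U_i$ consists of two edges, one on each triangle of the two adjacent slabs. The remaining sides of one triangle of a slab are glued to those of the other. The two triangles therefore have opposite side vectors, and are exchanged by a rotation of angle $\pi$.

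These rotations fit together into an involution of $X$. The quotient is a strip of $d-1$ triangles, that is, a polygon with $d+1$ sides, in which each side is folded at its midpoint. It is a sphere on which all the vertices are identified. So $X$ is hyperelliptic, and it has either one zero or two zeros exchanged by the involution. This means that $\HH$ is a hyperelliptic component \cite{KZ}.

Conversely, take a strictly convex polygon with $d+1$ sides and its image under the rotation of angle $\pi$, and glue each side to its image. The surface lies in the hyperelliptic component of dimension $d$. The $d-2$ diagonals from one vertex, together with their images, bound the lobes of a chain.
\end{proof}

\subsection{End of proof of Theorem \ref{thmC}}

The asymptotic formula, with its error term and a positive constant, was obtained in Subsection \ref{end}. The assertions on $m$ are Proposition \ref{mbounds}. \qed

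\end{document}
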